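\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Selection of the Slowest Disperser in Communities of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random movement is expected to be selected against in a habitat that varies in space but not in time. Dockery, Hutson, Mischaikow and Pernarowski [J. Math. Biol. 37 (1998), 61--83] studied $N$ competitors that differ only in their diffusion rates $d_1<\dots<d_N$. They proved that the slowest one excludes the other when $N=2$, and conjectured the same outcome for every $N$. For $N\geq3$, this is known when the rates are close to one or two prescribed values, or are all large. For every positive nonconstant resource distribution, we prove the conjecture whenever no ratio $d_j/d_1$ falls in a bounded interval $(1+\ep,K)$, which depends neither on $N$ nor on $d_1$. In particular, for each $N$ the conjecture holds on a set of rates of logarithmic density one. Ratios inside the interval are not treated.
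\end{abstract}

\section{Introduction}\label{sec:1}

Competition between two diffusing species can be analyzed with the comparison principle. With three or more species this tool is lost, and little is known about the global dynamics. We study here the selection of slow dispersal in communities of any size. We first recall the two-species theory and the partial results for larger communities.

\subsection{Two competing species}

Let $\Omega\subset\mathbb{R}^n$ be a bounded, connected domain with smooth boundary. The model of \cite{DHMP} is
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t u_i=d_i\Delta u_i+u_i\,(m(x)-\rho) &\text{for }x\in\Omega,\ t>0,\ 1\le i\le N,\\
\partial_\nu u_i=0 &\text{for }x\in\partial\Omega,\ t>0,\ 1\le i\le N,
\end{cases}
\qquad \rho=\sum_{j=1}^N u_j,
\end{equation}
with $0<d_1<\dots<d_N$ and continuous, nonnegative initial data. We always assume
\begin{description}
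\item[(M)] $m$ is positive on $\bar\Omega$, nonconstant, and belongs to $C^\beta(\bar\Omega)$ for some $\beta\in(0,1)$.
\end{description}
A single species with rate $d$ converges to the unique positive solution $\theta_d$ of
\begin{equation}\label{eq:theta}
d\Delta\theta_d+\theta_d(m-\theta_d)=0\ \text{ in }\Omega,\qquad \partial_\nu\theta_d=0\ \text{ on }\partial\Omega .
\end{equation}
This function is nonconstant, takes values between $\min m$ and $\max m$, and tends to $m$ uniformly as $d\to0$; see \cite{CC}. We write $E_i$ for the equilibrium of \eqref{eq:model} whose only nonzero component is $u_i=\theta_{d_i}$.

Hastings \cite{Hastings} showed that a rare species can invade a resident if and only if it is the slower of the two. Dockery et al.\ \cite{DHMP} showed that $E_1$ is locally asymptotically stable for every $N$, and that it attracts all positive solutions when $N=2$. They conjectured that it does so for all $N$. It matters that $m$ is independent of time, since the faster species can win in a time-periodic habitat \cite{HMP}.

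\subsection{Three or more species}

Cantrell and Lam \cite{CL} proved the conjecture for any $N$ when every rate lies near one of two prescribed numbers. More generally, they showed that the sets of rates for which the equilibria form a Morse decomposition make up an open set in the Hausdorff metric. The size of the neighborhoods depends on the prescribed rates, and is not controlled as these tend to zero. Lam and Lou \cite{LL} proved the conjecture when all rates exceed a threshold independent of $N$. These are the two advances reported in the recent account of He and Zhou \cite{HZ}.

To our knowledge, no earlier result covers even three widely separated rates when the slowest one is small. For a patch model with a sink, Cantrell, Cosner and Lou \cite{CCL} used a Lyapunov function to show that a species which does not move at all excludes any number of competitors.

\subsection{Assumptions and Main Results}

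Given $\ep>0$ and $K>1+\ep$, we consider the following condition on the rates.
\begin{description}
\item[(H)] For each $j\geq2$, either $d_j\le(1+\ep)d_1$ or $d_j\geq Kd_1$.
\end{description}
It restricts neither the number of species, nor the size of $d_1$, nor the position of the rates above $Kd_1$.

\begin{theorem}[Selection of the slowest]\label{thm:main}
Assume {\bf(M)}. There exist $\ep>0$ and $K>1+\ep$, depending only on $\Omega$ and $m$, with the following property. For every $N\geq2$ and all rates satisfying {\bf(H)}, every solution of \eqref{eq:model} with $u_1(\cdot,0)\not\equiv0$ satisfies
\[
(u_1,\dots,u_N)(\cdot,t)\to(\theta_{d_1},0,\dots,0)\quad\text{uniformly in }\bar\Omega,\text{ as }t\to\infty .
\]
Moreover, there is $d_0=d_0(\Omega,m)>0$ such that, for $d_1\le d_0$, the constants $\ep$ and $K$ can be chosen to depend only on $\max m/\min m$.
\end{theorem}

The first consequence is that the conjecture holds for almost all rates, in the sense of logarithmic density.

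\begin{corollary}\label{cor:density}
Assume {\bf(M)}. Choose the logarithms of $N$ rates independently and uniformly in any interval of length $R$. Then, with probability at least $1-N(\log K)/R$, every positive solution converges to the equilibrium of the slowest species.
\end{corollary}

The second concerns the Morse decomposition form of the conjecture \cite[Conjecture 2]{CL}. We put $E_{N+1}=0$.

\begin{corollary}\label{cor:morse}
Assume {\bf(M)}, and that no ratio $d_j/d_i$ lies in $(1+\ep,K)$. Then every bounded, nonnegative solution defined for all $t\in\mathbb{R}$ is either one of the $E_i$, or tends to $E_j$ as $t\to-\infty$ and to $E_i$ as $t\to\infty$, with $i<j$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} is not the full conjecture. It makes no claim about communities in which some ratio $d_j/d_1$ lies in $(1+\ep,K)$. The results of \cite{CL,LL} cover some of these communities, so they are not contained in ours.
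\end{remark}

\subsection{Biological interpretation}

Pairwise contests do not determine the fate of a community, because several competitors together might sustain fluctuations that reward movement. Theorem \ref{thm:main} says that neither close variants of the slowest type, nor much faster types, nor any mixture of the two, can prevent its fixation. The fast types may be arbitrarily numerous, and we need no information on how they compete among themselves.

Small diffusion rates describe a habitat that is large compared with the distance traveled in a lifetime. In that regime, the meaning of ``close'' and ``much faster'' depends only on the contrast between the best and the worst locations.

\subsection{A heuristic presentation of the approach}

We take our starting point from the work of Lam, Lou and Perthame \cite{LLP} on the rare mutation limit. There, $m-\rho$ is treated as a given time-dependent potential common to all phenotypes, and bounds for $\rho$ are obtained by adding linear estimates over the phenotypes. The potential is then removed by a corrector, in the spirit of \cite{Evans}. The key point of \cite{LLP} is to take as corrector a positive solution of the \emph{parabolic} problem, the principal Floquet bundle, because the potential is too poorly controlled in time for an elliptic eigenfunction to serve.

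When $d_1$ is bounded below, the bundle obeys uniform estimates, and we use its derivative in the diffusion rate, as in \cite{CL,LL}. The main difficulty is the limit $d=d_1\to0$. There selection and spatial mixing act on the same time scale $1/d$, and these estimates degenerate.

Suppose for simplicity that $d_2\geq Kd$, and put $\theta=\theta_d$, $g=\nabla\log\theta$ and $V=\rho-u_1$. We start from the entropy $\int(\rho-\theta\log u_1)$. Functionals of this kind are classical \cite{Goh,CCL}; see \cite{SX} for a recent use with many diffusing species in a homogeneous habitat. Its dissipation contains the good terms $\int(\theta-\rho)^2$ and $d\int V|g|^2$, and also the term $d\int g\cdot\nabla V$, which has no sign.

That term disappears if $u_j$ is given the stationary weight $\theta^{d/d_j}$. However, the weight creates an error of size $K^{-1}\int V|\theta-\rho|$, which is too large when $d\ll K^{-2}$. We therefore use $u_1$ itself as a parabolic corrector, and build the correction from the quotients $u_j/u_1$. Their equations do not contain $\rho$.

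It remains to control $\nabla V$ uniformly in the number and the spread of the fast rates. For this we take a Laplace transform in the diffusion rate. Multiplication by the rate becomes differentiation in the transform variable, and an integration by parts in that variable produces the required square.

\subsection{Organization of the Paper}

Section \ref{sec:2} contains the a priori estimates. In Section \ref{sec:3} we treat $d_1\geq d_0$ by means of the principal Floquet bundle. In Section \ref{sec:4} we construct the functionals needed for $d_1\le d_0$. The main results are proved in Section \ref{sec:5}, and their limitations are discussed in Section \ref{sec:6}. Appendix \ref{sec:A} provides an auxiliary convex function, and Appendix \ref{sec:B} states the facts about the bundle that we quote.

\section{A priori Estimates}\label{sec:2}

Changes of the units of length, time and density preserve the ratios $d_j/d_i$. We may thus assume
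\[
|\Omega|=1,\qquad \min m=1,\qquad m^*:=\max m,
\]
so that $1\le\theta_d\le m^*$. Integrals without a domain are over $\Omega$, and $c:=m-\rho$. We discard the components that vanish identically. The remaining ones are positive and classical for $t>0$, and are bounded by comparison with the logistic equation.

We use two standard properties of the Neumann heat semigroup. For each $t_0>0$, its kernel lies between two positive constants for all $t\geq t_0$. Also, for some $C,\lambda>0$ (see \cite[Lemma 1.3]{Winkler}),
\begin{equation}\label{eq:heat}
\|\nabla e^{t\Delta}w\|_\infty\le Ct^{-1/2}e^{-\lambda t}\|w\|_\infty\qquad\text{for }t>0 .
\end{equation}

\begin{lemma}\label{lem:harnack}
Let $\sigma\geq\sigma_0>0$ and $|a(x,t)|\le a_0$. If $w>0$ solves $\partial_tw=\sigma\Delta w+aw$ in $\Omega\times[t-2,t]$ with the Neumann condition, then
\[
\max w(\cdot,t)\le C\min w(\cdot,t),\qquad |\nabla\log w(\cdot,t)|\le C/\sigma,
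\]
where $C$ depends only on $\Omega$, $\sigma_0$ and $a_0$.
\end{lemma}

\begin{proof}
By comparison with the heat equation, $w$ lies between two constant multiples of $\int w(\cdot,t-2)$ throughout $\Omega\times[t-1,t]$. Duhamel's formula on $[t-1,t]$ and \eqref{eq:heat} then give
\[
\|\nabla w(\cdot,t)\|_\infty\le C\min w(\cdot,t)\Big(\sigma^{-1/2}e^{-\lambda\sigma}+\int_0^1(\sigma s)^{-1/2}e^{-\lambda\sigma s}\,ds\Big)\le\frac C\sigma\min w(\cdot,t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:d0}
There is $d_0=d_0(\Omega,m)>0$ such that $d\,\|\nabla\log\theta_d\|_\infty^2\le1/4$ for all $d\le d_0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:heat} to $\theta_d=e^{t\Delta}\theta_d-\int_0^te^{s\Delta}\Delta\theta_d\,ds$ and optimize in $t$. This gives $\|\nabla\theta_d\|_\infty^2\le C\|\Delta\theta_d\|_\infty$. By \eqref{eq:theta}, $d\|\Delta\theta_d\|_\infty\le m^*\|m-\theta_d\|_\infty$, which tends to zero with $d$.
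\end{proof}

This $d_0$ is fixed from now on. The next bound follows the method of \cite[Appendix A]{LLP}; see also \cite{CL}.

\begin{proposition}\label{prop:rho}
There is $C=C(\Omega,m)$ such that, if $d_1\geq d_0$, then $\rho\le C$ for all large $t$.
\end{proposition}

\begin{proof}
Since $\frac d{dt}\int\rho\le m^*\int\rho-(\int\rho)^2$, we have $\int\rho\le2m^*$ for large $t$. Moreover
\[
u_i(\cdot,t+1)\le e^{m^*}e^{d_i\Delta}u_i(\cdot,t)\le C\int u_i(\cdot,t).
\]
Summing over $i$ gives the claim.
\end{proof}

\section{Growth Rates via the Normalized Principal Floquet Bundle}\label{sec:3}

In this section $d:=d_1\geq d_0$. The positive constants $C$ and $\kappa$ depend only on $\Omega$ and $m$, and may change from line to line. We shift time so that the solution is positive and classical, and $\rho\le C$, for $t\geq-3$. We write
\[
\av{h}=\frac1T\int_0^T\!\!\int h\,dx\,dt .
\]
The symbol $o(1)$ refers to $T\to\infty$ for the fixed solution under consideration.

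\begin{proposition}\label{prop:fast}
There is $K_1=K_1(\Omega,m)$ such that $u_j\to0$ uniformly whenever $d_j\geq K_1d$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} We show that $\av{mc}\geq\kappa$ for large $T$. Let $\varphi$ solve $\Delta\varphi=m-\int m$ with the Neumann condition. Then
\[
\frac d{dt}\int\varphi\sum_i\frac{u_i}{d_i}=\int\rho\,\Delta\varphi+\int\varphi\,c\sum_i\frac{u_i}{d_i},
\]
so that $|\av{\rho\Delta\varphi}|\le C\av{|c|}+o(1)$. Hence
\[
0<\int\Big(m-\int m\Big)^2=\av{(\rho+c)\Delta\varphi}\le C\av{c^2}^{1/2}+o(1).
\]
Since $\frac d{dt}\int\rho=\int\rho c$, we also have $\av{mc}=\av{c^2}+o(1)$. The claim follows.

\medskip\noindent{\bf Step 2.} As $|c|\le C$, we can approximate $m$ by a nonnegative $\tilde m\in C^1(\bar\Omega)$, depending only on $\Omega$ and $m$, such that $\av{\tilde mc}\geq\kappa$ for large $T$. For $\eta>0$ and $h=1+\eta\tilde m$,
\[
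\frac d{dt}\int h\log u_1=\int hc+d\int\big(h|\nabla\log u_1|^2-\nabla h\cdot\nabla\log u_1\big)\geq\int hc-Cd\eta^2 .
\]
Because $u_1$ is bounded above, this gives $\av c\le-\kappa\eta+Cd\eta^2+o(1)$. Optimizing in $\eta$, we find
\begin{equation}\label{eq:meanc}
\av c\le-\kappa/d+o(1).
\end{equation}

\medskip\noindent{\bf Step 3.} Let $\phi=u_j/\|u_j\|_2$. The Poincar\'e inequality in $L^1$ gives $\int|\phi^2-1|\le C\|\nabla\phi\|_2$. Thus
\[
\frac d{dt}\log\|u_j\|_2=\int c\phi^2-d_j\|\nabla\phi\|_2^2\le\int c+\frac C{d_j}.
\]
By \eqref{eq:meanc}, $\|u_j\|_2\to0$ if $d_j/d$ is large enough. The convergence is uniform by Lemma \ref{lem:harnack}.
\end{proof}

\begin{proposition}\label{prop:close}
There is $\ep_1=\ep_1(\Omega,m)\in(0,1)$ such that, if {\bf(H)} holds with $\ep\le\ep_1$ and $K\geq K_1$, then $u_j\to0$ uniformly for all $j\geq2$.
\end{proposition}

\begin{proof}
Replace $c(x,t)$ by $c(x,-2)$ for $t<-2$. By parabolic regularity, $c\in C^{\beta,\beta/2}(\bar\Omega\times\mathbb{R})$. For $\sigma\in[d,(1+\ep)d]$, let $\Phi$, $\Psi$ and $H$ be as in Appendix \ref{sec:B}, and put
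\[
\theta=\theta_\sigma,\qquad \zeta=\theta-\rho,\qquad g=\nabla\log\theta,\qquad p=\nabla\log\Phi,\qquad b=\nabla\log\Psi .
\]
The term $H$ can be removed from the equations by a factor depending on time alone. Lemma \ref{lem:harnack} therefore gives, for $t\geq0$,
\begin{equation}\label{eq:bundlebounds}
C^{-1}\le\Phi,\Psi\le C,\qquad |g|+|p|+|b|\le C/d,\qquad |\nabla u_i|\le Cu_i/d_i .
\end{equation}
All the terms $o(1)$ below are uniform in $\sigma$.

\medskip\noindent{\bf Step 1.} By the comparison principle, $u_i$ lies between two constant multiples of $\Phi\exp(-\int_0^tH)$ when $\sigma=d_i$. Together with \eqref{eq:derivative}, this yields
\begin{equation}\label{eq:rates}
\frac1T\log\int u_i(\cdot,T)=-\av H\big|_{\sigma=d_i}+o(1),\qquad \partial_\sigma\av H=\av{\Phi\Psi\,p\cdot b}+o(1).
\end{equation}
As $u_1$ is bounded, $\av H\geq o(1)$ at $\sigma=d$. By \eqref{eq:bundlebounds}, we deduce that $\av H\geq-C\ep/d+o(1)$ for all $\sigma$ in the interval.

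\medskip\noindent{\bf Step 2.} Since $c=\zeta-\sigma\Delta\theta/\theta$,
\[
\frac d{dt}\int\theta\rho=\int\theta\rho\zeta-\sum_i(d_i-\sigma)\int\nabla\theta\cdot\nabla u_i .
\]
The terms with $d_i\geq Kd$ tend to zero by Proposition \ref{prop:fast}. The sum of the others is at most $C\ep/d$ in absolute value. As $\theta^2\zeta-\theta\rho\zeta=\theta\zeta^2\geq0$, we obtain $\av{\theta^2\zeta}\geq-C\ep/d+o(1)$.

\medskip\noindent{\bf Step 3.} Integration by parts gives
\[
\frac d{dt}\int\theta^2\log\Phi=\sigma\int\theta^2|p-g|^2+\int\theta^2(\zeta+H).
\]
The same identity holds for $-\frac d{dt}\int\theta^2\log\Psi$, with $b$ in place of $p$. Steps 1 and 2 now imply
\begin{equation}\label{eq:pb}
\av{|p-g|^2+|b-g|^2}\le C\ep/d^2+o(1).
\end{equation}

\medskip\noindent{\bf Step 4.} Fix $\chi\in C^1(\bar\Omega)$ with $\int\chi=0$ and $\int m\chi=1$. By \eqref{eq:theta} and the Poincar\'e inequality,
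\[
1=\int\theta\chi+\sigma\int\big(g\cdot\nabla\chi-\chi|g|^2\big)\le Cd\,\|g\|_2 .
\]
Combining this with \eqref{eq:bundlebounds}, \eqref{eq:rates} and \eqref{eq:pb}, we get
\[
\partial_\sigma\av H\geq(\kappa-C\sqrt\ep)/d^2+o(1).
\]
For small $\ep$, it follows from \eqref{eq:rates} that $\int u_j/\int u_1\to0$ exponentially whenever $d<d_j\le(1+\ep)d$. Lemma \ref{lem:harnack} and Proposition \ref{prop:fast} complete the proof.
\end{proof}

\section{The Corrected Entropy and Some Technical Lemmas}\label{sec:4}

In this section $d:=d_1\le d_0$, and {\bf(H)} holds with $\ep\le1/8$ and $K\geq2$. Constants $C$ depend \emph{only on $m^*$}. Let $\delta_i=d_i/d$, and divide the species into the groups
\[
\cS=\{i:\delta_i\le1+\ep\},\qquad \cF=\{j:\delta_j\geq K\}.
\]
We use the notation
\begin{gather*}
\theta=\theta_d,\qquad \ell=\log\theta\in[0,\log m^*],\qquad g=\nabla\ell,\qquad \zeta=\theta-\rho,\\
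U=\sum_{i\in\cS}u_i,\qquad V=\sum_{j\in\cF}u_j,\qquad v=\frac U\theta,\qquad P=\nabla\log v,\qquad r=\frac1U\sum_{i\in\cS}(\delta_i-1)\nabla u_i .
\end{gather*}
By \eqref{eq:theta}, $c=\zeta-d(\nabla\cdot g+|g|^2)$. It follows that the corrector $v$ satisfies
\begin{equation}\label{eq:v}
\partial_t\log v=\zeta+d\cN,\qquad \cN:=\nabla\cdot(P+r)+P\cdot(P+2g)+r\cdot(P+g),
\end{equation}
and that the weighted densities $w_i:=\theta^{1/\delta_i}u_i$ satisfy
\begin{equation}\label{eq:w}
\partial_tw_i=d\,\nabla\cdot(\delta_i\nabla w_i-2w_ig)-d\,(1-\delta_i^{-1})|g|^2w_i+\zeta w_i .
\end{equation}
The fields $g$, $P$, $r$ and $\nabla w_i$ are tangent to $\partial\Omega$, so no boundary terms occur below.

\subsection{The basic entropy}

\begin{lemma}\label{lem:L0}
The functional $\cL_0=\int(\rho-\theta\log v)$ satisfies
\[
-\cL_0'\geq\frac34\int\zeta^2+d\int\Big(\frac18|P|^2+\frac12V|g|^2-2m^*|r|^2-g\cdot\nabla V\Big).
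\]
\end{lemma}

\begin{proof}
We have
\[
\frac d{dt}\int\rho=\int\rho\zeta+d\int\nabla\theta\cdot\nabla\frac\rho\theta=\int\rho\zeta+d\int\big(U\,g\cdot P+g\cdot\nabla V-V|g|^2\big),
\]
and $\int\theta\cN=\int\theta P\cdot(P+g+r)$. Therefore
\[
-\cL_0'=\int\zeta^2+d\int\big(\theta|P|^2+(\theta-U)\,g\cdot P+\theta\,r\cdot P+V|g|^2-g\cdot\nabla V\big).
\]
If $U\le\theta$, then $\theta-U\le\min\{\theta,V+|\zeta|\}$. If $U>\theta$, then $U-\theta\le|\zeta|$. In both cases $|\theta-U|\le\sqrt{\theta V}+|\zeta|$. Since $\theta\geq1$, Young's inequality gives
\[
|(\theta-U)\,g\cdot P|+\theta|r\cdot P|\le\frac78\theta|P|^2+\frac12V|g|^2+\zeta^2|g|^2+2\theta|r|^2 .
\]
We conclude by using $d|g|^2\le1/4$, from Lemma \ref{lem:d0}.
\end{proof}

\subsection{The correction for the fast species}

Our aim is now to cancel the term $g\cdot\nabla V$. Let
\[
J(y)=\sum_{k\geq0}\frac{(-y)^k}{(k!)^2},\qquad \omega(s,\ell)=\int_0^\ell J(sy)\,dy .
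\]
In terms of the Bessel function, $J(y)=J_0(2\sqrt y)$, so $|J|\le1$ and $|J'|\le1$ on $[0,\infty)$. Hence $\omega$, $\omega_s$, $\omega_\ell$ and $\omega_{\ell s}$ are bounded by $C$ for $s\geq0$ and $0\le\ell\le\log m^*$. Also $\omega_\ell(0,\ell)=1$, and termwise integration gives
\begin{equation}\label{eq:bessel}
1+\int_0^\infty e^{-\delta s}\omega_{\ell s}(s,\ell)\,ds=e^{-\ell/\delta}\qquad\text{for }\delta>0 .
\end{equation}

Given $M\geq1$, let $F$ be the function of Lemma \ref{lem:F}. For $Z\geq0$, put
\[
B(Z)=\frac Z{1+Z},\qquad f(Z,s,\ell)=F(Z)+\omega(s,\ell)B(Z),\qquad G=Zf_Z .
\]
For $s\geq0$ we define, suppressing the variables $(x,t)$,
\[
W(s)=\sum_{j\in\cF}e^{-(\delta_j-K)s}w_j,\qquad Z(s)=\frac{W(s)}v,\qquad \xi(s)=\frac{\nabla W(s)}v .
\]
Note that $Z$ is nonincreasing in $s$, and that $\nabla Z=\xi-ZP$. The correction is
\[
\cL_1=\int\!\!\int_0^\infty e^{-Ks}f(Z(s),s,\ell)\,ds\,dx .
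\]

\begin{proposition}\label{prop:L1}
There exist $M$ and $K_2$, depending only on $m^*$, such that for $K\geq K_2$,
\begin{equation}\label{eq:L1}
\frac1d\cL_1'+\int g\cdot\nabla V\le\frac1{16}\int\big(|P|^2+|r|^2+(V+\zeta^2)|g|^2\big),
\end{equation}
and $|\cL_1|\le\int\log(1+Z(0))$.
\end{proposition}

\begin{proof}
Write $\Xi=V+\zeta^2$ and $\mathcal{E}=|P|^2+|r|^2+\Xi|g|^2$. Constants $C_M$ depend only on $m^*$ and $M$. For a fixed solution, $W$ and its derivatives are bounded uniformly in $s$, locally in $t>0$. This justifies the operations under the integral sign.

\medskip\noindent{\bf Step 1.} We claim that, for all $s\geq0$,
\begin{equation}\label{eq:small}
B(Z)\le C\Xi,\qquad (1+Z)^2\,|B'(Z)-v|^2\le C\Xi .
\end{equation}
We have $V\le W(0)\le m^*V$ and $B(Z)\le W(0)/(v+W(0))$. If $\rho\geq1/2$, the denominator is at least $1/(2m^*)$. If $\rho<1/2$, then $\zeta>1/2$, while $B\le1$. This proves the first bound. Next,
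\[
(1+Z)\,|B'(Z)-v|=|1-B(Z)-v-W|\le B(Z)+|1-v|+m^*V .
\]
Here $B^2\le B$ and $|1-v|\le V+|\zeta|$. Also $V\le m^*+|\zeta|$, which implies $V^2\le2m^*V+\zeta^2$. The second bound follows.

\medskip\noindent{\bf Step 2.} We compute $\cL_1'$. By \eqref{eq:v} and \eqref{eq:w}, the term $\zeta$ cancels in the equation for $Z$:
\[
\frac1d\partial_tZ=\frac1v\nabla\cdot\big((K-\partial_s)\nabla W-2Wg\big)-\gamma|g|^2Z-\cN Z .
\]
Here $\gamma\in[0,1]$ is a weighted mean of the numbers $1-\delta_j^{-1}$. At a fixed point $(x,t)$, consider the following function of the independent variables $(Z,\xi,s)$:
\[
Q=\tfrac12f_{ZZ}|\xi|^2-G_Z\,P\cdot\xi+\omega_\ell B'\,g\cdot\xi .
\]
Along the solution, the chain rule gives
\[
v\nabla\Big(\frac{f_Z}v\Big)=f_{ZZ}\xi-G_ZP+\omega_\ell B'g=Q_\xi,\qquad \nabla G=G_Z(\xi-ZP)+Z\omega_\ell B'g .
\]
We multiply the equation for $Z$ by $e^{-Ks}f_Z$ and integrate by parts in $x$. The result is
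\[
-\frac1d\cL_1'=\int\!\!\int_0^\infty e^{-Ks}\big\{Q_\xi\cdot(K\xi-\partial_s\xi)+R_1\big\}\,ds\,dx,
\]
where
\[
R_1=-2ZQ_\xi\cdot g+\gamma G|g|^2-\nabla G\cdot(P+r)+G\,P\cdot(P+2g)+G\,r\cdot(P+g).
\]
Now $Q_\xi\cdot\partial_s\xi=\frac{dQ}{ds}-Q_Z\partial_sZ-Q_s$ and $Q_\xi\cdot\xi-Q=\frac12f_{ZZ}|\xi|^2$. An integration by parts in $s$ thus yields
\[
\int_0^\infty e^{-Ks}Q_\xi\cdot(K\xi-\partial_s\xi)\,ds=Q\big|_{s=0}+\int_0^\infty e^{-Ks}\Big\{\frac K2f_{ZZ}|\xi|^2+Q_Z\partial_sZ+Q_s\Big\}\,ds .
\]
On the other hand, $\nabla u_j=e^{-\ell/\delta_j}\nabla w_j-\delta_j^{-1}u_jg$. Hence, by \eqref{eq:bessel},
\[
g\cdot\nabla V\le v\,g\cdot\Big(\xi(0)+\int_0^\infty e^{-Ks}\omega_{\ell s}\,\xi\,ds\Big).
\]
Altogether,
\begin{equation}\label{eq:split}
-\frac1d\cL_1'-\int g\cdot\nabla V\geq\int\Big\{T_0+\int_0^\infty e^{-Ks}\big(T_1|\partial_sZ|+T_2\big)\,ds\Big\}\,dx,
\end{equation}
where
\begin{align*}
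T_0&=\Big[\tfrac12f_{ZZ}|\xi|^2-G_Z\,P\cdot\xi+(B'-v)\,g\cdot\xi\Big]_{s=0},\\
T_1&=-\tfrac12f_{ZZZ}|\xi|^2+G_{ZZ}\,P\cdot\xi-\omega_\ell B''\,g\cdot\xi,\\
T_2&=\tfrac K2f_{ZZ}|\xi|^2+R_1+R_2,\\
R_2&=\tfrac12\omega_sB''|\xi|^2-\omega_s(ZB')'\,P\cdot\xi+\omega_{\ell s}(B'-v)\,g\cdot\xi .
\end{align*}

\medskip\noindent{\bf Step 3.} We estimate $T_0$ and $T_1$. Since $|B^{(k)}|=k!\,(1+Z)^{-k-1}$ for $k\geq1$, it follows from \eqref{eq:F1} that, for $M$ large in terms of $m^*$,
\[
f_{ZZ}\geq\tfrac12F'',\qquad -f_{ZZZ}\geq\tfrac12|F'''| .
\]
Moreover,
\[
|G_Z|\le|(ZF')'|+C(1+Z)^{-2},\qquad |G_{ZZ}|\le|(ZF')''|+C(1+Z)^{-3}.
\]
We minimize $T_0$ in $\xi$, and use \eqref{eq:F1}, \eqref{eq:F2} and \eqref{eq:small}:
\[
T_0\geq-\frac2{F''}\big(G_Z^2|P|^2+(B'-v)^2|g|^2\big)\geq-\frac CM\,\mathcal{E}.
\]
In the same way,
\[
T_1\geq-\frac{4|(ZF')''|^2}{|F'''|}\,|P|^2-\frac C{M(1+Z)^3}\big(|P|^2+|g|^2\big).
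\]
The right side is nonpositive, and depends on $s$ only through the monotone function $Z$. We may therefore drop the factor $e^{-Ks}$ and integrate in $Z$ over $[0,Z(0)]$. By \eqref{eq:F2} and \eqref{eq:small},
\[
\int_0^\infty e^{-Ks}T_1|\partial_sZ|\,ds\geq-\frac CM\big(|P|^2+B(Z(0))|g|^2\big)\geq-\frac CM\,\mathcal{E}.
\]

\medskip\noindent{\bf Step 4.} We estimate $T_2$. Let $X=|\xi|/(1+Z)$. By \eqref{eq:F3}, we have $|f_Z|+|G_Z|+(1+Z)|f_{ZZ}|\le C_M/(1+Z)$. Consequently,
\[
|G|\le C_MB,\qquad Z|Q_\xi|\le C_MB\,(X+|P|+|g|),\qquad |\nabla G|\le C_M(X+|P|+B|g|).
\]
These bounds, together with $B\le1$ and \eqref{eq:small}, give
\[
|R_1|+|R_2|\le C_M(X^2+\mathcal{E}).
\]
Since $\frac K2f_{ZZ}|\xi|^2\geq\frac14KMX^2$, we have $T_2\geq-C_M\mathcal{E}$ once $K$ is large. Then $\int_0^\infty e^{-Ks}T_2\,ds\geq-(C_M/K)\,\mathcal{E}$.

\medskip\noindent{\bf Step 5.} The right side of \eqref{eq:split} is at least $-(C/M+C_M/K)\int\mathcal{E}$. Choosing first $M$ and then $K_2$ large proves \eqref{eq:L1}. Finally, $|f|\le C_M\log(1+Z)$ by \eqref{eq:F3}. This gives the bound on $|\cL_1|$ when $K_2\geq C_M$.
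\end{proof}

\subsection{The correction for the slow species}

For $i\in\cS$, let $e_i=\delta_i-1\in[0,\ep]$ and $q_i=u_i/U$. We describe the composition of the slow group by its moments:
\[
\mu_k=\sum_{i\in\cS}\Big(\frac{e_i}{2\ep}\Big)^kq_i,\qquad Y^2=\sum_{k\geq1}|\nabla\mu_k|^2,\qquad \Theta^2=Y^2+|P|^2+\mu_1|g|^2 .
\]
We have $0\le\mu_k\le2^{1-k}\mu_1$ for $k\geq1$, and $\mu_1\le1/2$. All the series below converge geometrically. Since $r=2\ep\,(\nabla\mu_1+\mu_1(P+g))$,
\begin{equation}\label{eq:r}
|r|\le C\ep\,\Theta .
\end{equation}

\begin{lemma}\label{lem:L2}
The nonnegative functional $\cL_2=\int\big(v^{-1}\sum_{i\in\cS}w_i-\theta^2\log q_1\big)$ satisfies
\[
\frac1d\cL_2'\le\int\big(-\ep\mu_1|g|^2+C|P|^2+C\ep^2\Theta^2\big).
\]
\end{lemma}

\begin{proof}
Define $h_0$ and $h_1$ by
\[
\sum_{i\in\cS}w_i=\theta^2v\,(1+h_0),\qquad \sum_{i\in\cS}\delta_iw_i=\theta^2v\,(1+h_1).
\]
Each has the form $h=\sum_{i\in\cS}\phi(e_i,\ell)q_i$, where $\phi(z,\ell)$ is either $\exp(-\ell z/(1+z))-1$ or $(1+z)\exp(-\ell z/(1+z))-1$. Cauchy's estimate on $|z|=1/2$ gives $\phi=\sum_{k\geq1}\phi_k(\ell)z^k$ with $|\phi_k|+|\phi_k'|\le C2^k$. Thus $h=\sum_{k\geq1}\phi_k(\ell)(2\ep)^k\mu_k$. As $\ep\le1/8$, we obtain
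\begin{equation}\label{eq:h}
|h|\le C\ep,\qquad |h||g|+|\nabla h|\le C\ep\,\Theta\qquad\text{for }h=h_0,h_1 .
\end{equation}

The equation for $u_1$ gives
\[
\frac d{dt}\int\theta^2\log u_1=\int\theta^2\zeta+d\int\theta^2|\nabla\log(u_1/\theta)|^2 .
\]
Hence $-\frac d{dt}\int\theta^2\log q_1\le d\int\theta^2\cN$, by \eqref{eq:v}. Using \eqref{eq:v} and \eqref{eq:w} for the first part of $\cL_2$, we find
\[
\frac1d\cL_2'\le\int\theta^2P\cdot\big((1+h_1)P+\nabla h_1+2(h_1-h_0)g\big)-\int\theta^2h_0\,\cN-\int\frac{|g|^2}v\sum_{i\in\cS}\frac{e_i}{\delta_i}w_i .
\]
In the second integral we integrate by parts the divergence contained in $\cN$. By \eqref{eq:r} and \eqref{eq:h}, the first two integrals are then bounded by $C\int(|P|^2+\ep^2\Theta^2)$. In the last one, $w_i/v\geq q_i$ and $\delta_i\le2$, so the integrand is at least $\ep\mu_1|g|^2$.
\end{proof}

\begin{lemma}\label{lem:L3}
The nonnegative functional $\cL_3=\frac12\int\theta^2\sum_{k\geq1}\mu_k^2$ satisfies
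\[
\frac1d\cL_3'\le\int\Big(-\frac12Y^2+C|P|^2+C\ep\,\Theta^2\Big).
\]
\end{lemma}

\begin{proof}
With $\mu_0=1$, we have $\partial_t(U\mu_k)=d\Delta(U\mu_k+2\ep U\mu_{k+1})+c\,U\mu_k$ for $k\geq0$. Hence
\[
\frac1d\partial_t\mu_k=\Delta\mu_k+2(P+g)\cdot\nabla\mu_k+\frac{2\ep}U\big(\Delta(U\mu_{k+1})-\mu_k\Delta(U\mu_1)\big).
\]
Multiplying by $\theta^2\mu_k$, integrating and summing, we get
\[
\frac1d\cL_3'=\int\theta^2\Big(-Y^2+2P\cdot\sum_{k\geq1}\mu_k\nabla\mu_k\Big)+2\ep\sum_{k\geq1}I_{k+1}(\mu_k)-2\ep\,I_1\Big(\sum_{k\geq1}\mu_k^2\Big),
\]
where
\[
I_l(A):=\int\theta^2A\,\frac{\Delta(U\mu_l)}U=-\int\theta^2\big(\nabla A+A(g-P)\big)\cdot\big(\nabla\mu_l+\mu_l(g+P)\big).
\]
We have $\sum_{k\geq1}\mu_k^2\le\frac43\mu_1^2\le\mu_1$. By the Cauchy--Schwarz inequality in $k$, the terms containing $I$ are at most $C\ep\int\Theta^2$. The first integral is at most $\int(-\frac12Y^2+C|P|^2)$.
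\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:5}

\noindent{\bf Step 1.} Let $d=d_1\le d_0$ and $K\geq\max\{2,K_2\}$. For $a\in(0,1)$, define
\[
\cL=\cL_0+\cL_1+a\cL_2+a^2\cL_3 .
\]
We add the estimates of Section \ref{sec:4}. The term $\frac d{16}\zeta^2|g|^2$ coming from \eqref{eq:L1} is absorbed by $\frac34\zeta^2$, and $|r|^2$ is bounded by \eqref{eq:r}. For some $C_*=C_*(m^*)\geq1$, this gives
\[
-\frac1d\cL'\geq\int\Big\{\frac14V|g|^2+\Big(\frac1{16}-C_*a\Big)|P|^2+a\ep\mu_1|g|^2+\frac{a^2}2Y^2-C_*(\ep^2+a^2\ep)\Theta^2\Big\}.
\]
Take $a=1/(32C_*)$ and $\ep\le\ep_2:=a^2$. Then $C_*(\ep^2+a^2\ep)\le a\ep/16$, which is less than both $1/32$ and $a^2/2$. Recalling the definition of $\Theta$, we obtain
\begin{equation}\label{eq:lyap}
-\cL'\geq d\int\Big(\frac14V+\frac{a\ep}2\mu_1\Big)|g|^2 .
\end{equation}
Both $K_2$ and $\ep_2$ depend only on $m^*$.

\medskip\noindent{\bf Step 2.} Still for $d_1\le d_0$, we show that $u_j\to0$ for $j\geq2$. Constants may now depend on the solution. By Proposition \ref{prop:L1},
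\[
\cL\geq\cL_0+\cL_1\geq-\int\big((\theta-1)\log v+\log(v+W(0))\big).
\]
This is bounded below in time, because $\theta\geq1$ and the solution is bounded. We have $u_j\le V$ for $j\in\cF$, and $e_ju_j\le2\ep U\mu_1$ for $j\in\cS$. So \eqref{eq:lyap} implies
\[
\int_1^\infty\!\!\int u_j|g|^2\,dx\,dt<\infty\qquad\text{for every }j\geq2 .
\]
Now $g\not\equiv0$, and Lemma \ref{lem:harnack} with $\sigma_0=d_1$ bounds $\max u_j/\min u_j$ for $t\geq3$. Thus $t\mapsto\int u_j$ is integrable. It has a bounded derivative, so it tends to zero. Hence $u_j\to0$ uniformly.

\medskip\noindent{\bf Step 3.} Take $\ep=\min\{\ep_1,\ep_2\}$ and $K=\max\{2,K_1,K_2\}$. By Step 2 and Proposition \ref{prop:close}, we have $u_j\to0$ uniformly for all $j\geq2$, whatever the value of $d_1$.

Fix $\eta\in(0,1)$. Then $u_1$ is a subsolution of the logistic equation with resource $m$. For large $t$, it is a supersolution of the one with resource $m-\eta$. Since $\theta_{d_1}\geq1$, the function $(1-\eta)\theta_{d_1}$ is a stationary subsolution of the latter, and so lies below its positive steady state. Therefore
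\[
(1-\eta)\theta_{d_1}\le\liminf_{t\to\infty}u_1\le\limsup_{t\to\infty}u_1\le\theta_{d_1},
\]
uniformly in $\bar\Omega$. Letting $\eta\to0$ completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor:density}]
We may assume $R>\log K$. The rates are almost surely distinct. The gap between the two smallest logarithms is at least $\log K$ with probability $(1-(\log K)/R)^N\geq1-N(\log K)/R$. In that event {\bf(H)} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:morse}]
Theorem \ref{thm:main} applies to every subcommunity. Consider a nonzero solution as in the statement, and let $i$ be the smallest index present. The solution tends to $E_i$ as $t\to\infty$.

Its $\alpha$-limit set $A$ is compact and internally chain transitive, so the semiflow on $A$ has no proper attractor \cite{HSZ}. Either $A=\{0\}$, or there is a smallest index $j\geq i$ present at some point of $A$. In the second case $E_j\in A$, by Theorem \ref{thm:main}. Moreover, $E_j$ is asymptotically stable among the states with $u_k=0$ for $k<j$. Hence $A=\{E_j\}$. If $j=i$, the same stability forces the solution to equal $E_i$.
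\end{proof}

\section{Discussions}\label{sec:6}

\subsection{Intermediate rates}

For $d_1\geq d_0$, Proposition \ref{prop:fast} does not use {\bf(H)}. In that range, every species with $d_j\geq K_1d_1$ dies out, whatever the rest of the community. We do not know whether this remains true as $d_1\to0$. The functional $\cL_1$ needs the fast rates to be large compared with $d_1$, while $\cL_2$ and $\cL_3$ need the slow ones to be nearly equal. A competitor with an intermediate rate fits neither construction. We have not tried to optimize $\ep$ or $K$.

\subsection{Resources that change sign}

The conjecture is also stated for sign-changing $m$ with $\int m\geq0$; see \cite{CL}. Our proof does not cover that case. Section \ref{sec:4} requires a bound on $\log\theta_d$ that is uniform as $d\to0$, and this fails when $m$ is not positive.

\appendix

\section{An Auxiliary Convex Function}\label{sec:A}

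The function $F$ must be strongly convex, while $ZF'$ must vary slowly. We achieve both by averaging logarithms over many scales.

\begin{lemma}\label{lem:F}
For each $M\geq1$, there exist a smooth function $F$ on $[0,\infty)$ with $F(0)=0$ and a constant $C_M$ such that
\begin{gather}
F''\geq M(1+Z)^{-2},\qquad -F'''\geq M(1+Z)^{-3},\label{eq:F1}\\
\sup_{Z\geq0}\frac{|(ZF')'|^2}{F''}+\int_0^\infty\frac{|(ZF')''|^2}{|F'''|}\,dZ\le\frac1M,\label{eq:F2}\\
|F'|+(1+Z)F''\le C_M(1+Z)^{-1}.\label{eq:F3}
\end{gather}
\end{lemma}

\begin{proof}
For $R\geq3$, put $y_0=e^{-R}$, $\alpha=M/R$ and
\[
F(Z)=-\alpha\int_{y_0}^1\log\Big(1+\frac Zy\Big)\frac{dy}y .
\]
Then
\[
F'=-\alpha\int_{y_0}^1\frac{dy}{y(Z+y)},\qquad F''=\alpha\int_{y_0}^1\frac{dy}{y(Z+y)^2},\qquad F'''=-2\alpha\int_{y_0}^1\frac{dy}{y(Z+y)^3}.
\]
These formulas give \eqref{eq:F1} and \eqref{eq:F3}. They also give $(ZF')'=-\alpha\int_{y_0}^1(Z+y)^{-2}dy$, so that
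\[
|(ZF')'|\le\frac\alpha{Z+y_0},\qquad |(ZF')''|\le\min\Big\{\frac\alpha{(Z+y_0)^2},\frac{2\alpha}{Z^3}\Big\}.
\]
Restrict the integrals for $F''$ and $F'''$ to $y\le e(Z+y_0)$, where $Z+y\le4(Z+y_0)$. With $\Lambda=\min\{R,\,1+\log(1+Z/y_0)\}$, we get
\[
F''\geq\frac{\alpha\Lambda}{16(Z+y_0)^2},\qquad |F'''|\geq\frac{\alpha\Lambda}{32(Z+y_0)^3}.
\]
The supremum in \eqref{eq:F2} is thus at most $16\alpha$. The integral over $[0,1]$ is at most
\[
32\alpha\int_0^1\frac{dZ}{(Z+y_0)\Lambda}\le32\alpha\,(1+\log R).
\]
By \eqref{eq:F1}, the integral over $[1,\infty)$ is at most $16\alpha^2/M$. For fixed $M$, all three bounds tend to zero as $R\to\infty$. We choose $R=R(M)$ large.
\end{proof}

\section{The Normalized Principal Bundle}\label{sec:B}

Existence and uniqueness in the following statement go back to \cite{Mierczynski,PT}. The smooth dependence is due to Cantrell and Lam \cite{CL}. We use the formulation of \cite[Appendix B]{LLP}.

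\begin{theorem}\label{thm:bundle}
Let $c\in C^{\beta,\beta/2}(\bar\Omega\times\mathbb{R})$. For each $\sigma>0$ there is exactly one pair $(\Phi,H)\in C^{2+\beta,1+\beta/2}(\bar\Omega\times\mathbb{R})\times C^{\beta/2}(\mathbb{R})$ with
\[
\partial_t\Phi=\sigma\Delta\Phi+(c+H(t))\Phi,\qquad \partial_\nu\Phi=0,\qquad \Phi>0,\qquad \int\Phi(\cdot,t)=1 .
\]
The map $\sigma\mapsto(\Phi,H)$ is smooth with values in these spaces.
\end{theorem}

Apply the theorem to $c(x,-t)$, reverse time, and multiply by a suitable function of $t$. This produces a positive solution of
\[
-\partial_t\Psi=\sigma\Delta\Psi+(c+H)\Psi,\qquad \partial_\nu\Psi=0 .
\]
The integral $\int\Phi\Psi$ is constant in time, and we normalize it to be $1$. Differentiating the equation for $\Phi$ in $\sigma$ and testing with $\Psi$, we obtain
\begin{equation}\label{eq:derivative}
\partial_\sigma H=\int\nabla\Phi\cdot\nabla\Psi+\frac d{dt}\int\Psi\,\partial_\sigma\Phi .
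\end{equation}
By Theorem \ref{thm:bundle} and Lemma \ref{lem:harnack}, the integral $\int\Psi\,\partial_\sigma\Phi$ is bounded in $t$, locally uniformly in $\sigma$.

\end{document}
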